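\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lbi}[3]{\mathrm{let}\;#1\;\mathrm{be}\;#2\;\mathrm{in}\;#3}
\newcommand{\ret}{\mathrm{ret}\,}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\ov}{\overline}

\begin{document}
\mainmatter
\title{Vector Spaces are Complete\\ for Multiplicative Linear Dependent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Vector Spaces and Linear Dependent Types}
\institute{}
\maketitle

\begin{abstract}
V\'ak\'ar's intuitionistic linear dependent type theory is complete for the class of all its categorical models. We show that, for the type formers $I$, $\otimes$, $\multimap$, $!$, $\Sigma$ and $\Pi$, one concrete model suffices: two terms are judgementally equal if and only if they agree in set-indexed families of vector spaces over a fixed field of characteristic zero. In particular, judgemental equality is decidable in this fragment, and the full theory adds no equations to it. The result is sharp. It fails in every positive characteristic. Moreover, once any one of the remaining type formers $\top$, $\&$, $0$, $\oplus$, $\Id$ is added, there is an underivable equation that holds in set-indexed families with values in every symmetric monoidal category supporting that fragment.
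\end{abstract}

\section{Introduction}
A typed $\lambda$-calculus can be complete for its semantics in two senses of very different strength:
\begin{itemize}
\item[$\bullet$] an equation that holds in \emph{all} categorical models is derivable, because the syntax is itself such a model;
\item[$\bullet$] an equation that holds in \emph{one familiar} model is derivable, as Friedman \cite{friedman} showed for the simply typed $\lambda$-calculus and the category of sets.
\end{itemize}
For intuitionistic linear dependent type theory (ILDTT), V\'ak\'ar \cite{vakar} proved a theorem of the first kind, with respect to strict indexed symmetric monoidal categories with comprehension. He also described concrete models $\Fam(\V)$, consisting of set-indexed families of objects of a symmetric monoidal category $\V$, with vector spaces as a leading example. We ask whether these models give a theorem of the second kind.

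Two difficulties arise that are absent from Friedman's setting.
\begin{itemize}
\item[$\bullet$] The commuting conversions move eliminations past each other and out of binders. In a vector space an elimination is just a finite sum, and its scope has to be recovered from numerical data.
\item[$\bullet$] With dependent types, an elimination can leave a binder only if it can be typed without the bound variable. Typing involves equalities of terms, and these may in turn involve moving eliminations out of binders.
\end{itemize}

The closest earlier result is Soloviev's proof \cite{soloviev} of a conjecture of Mac Lane: vector spaces over any field are complete for free symmetric monoidal closed categories, that is, for $I$, $\otimes$ and $\multimap$ without $!$ or type dependency. Hasegawa, Hofmann and Plotkin \cite{hhp} proved that finite-dimensional spaces in characteristic zero are complete for traced symmetric monoidal categories. In the presence of exponentials, de Carvalho \cite{carvalho} showed that the relational model is injective on proof nets. His nets have no jumps, so they identify some proofs that the categorical equations keep apart. Faithfulness of Chu spaces for unit-free multiplicative linear logic is treated in \cite{chu}.

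On the dependent side, the semantics of \cite{vakar} was developed further in \cite{thesis}, and models in diagrams over groupoids \cite{lundfall} and in assemblies \cite{speight} have been constructed. We know of no completeness theorem for a concrete model. Equality is known to be decidable for the Linear Logical Framework \cite{llf}, which has no commuting conversions, and for the $\{!,\multimap\}$-fragment of dual intuitionistic linear logic (DILL) \cite{barber,ohta}. The Concurrent Logical Framework \cite{clf} has positive types, but confines their eliminations to a monad.

In this paper we prove that $\Fam(\Vect_F)$, for any field $F$ of characteristic zero, is complete for every fragment of ILDTT built from $I,\otimes,\multimap,!,\Sigma,\Pi$, and that no further type former can be added, whatever $\V$ is used. In Section~\ref{sec:syn}, we bring terms into a normal form. In Section~\ref{sec:sem}, we separate normal forms by linear algebra, break the circle described above with a semantically defined rank, and obtain completeness (Theorem~\ref{thm:main}). In Section~\ref{sec:lim}, we prove sharpness (Theorems~\ref{thm:char} and~\ref{thm:sharp}), using two models that are not set-indexed.

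Several of our tools are borrowed. The normal forms come from focusing \cite{andreoli,cms} and from the let-sequences and hereditary substitution of \cite{clf}. Reading terms back from their values by induction on types goes back to \cite{friedman,bs}. Using generic coefficients to count occurrences of a diagram is in the spirit of \cite{hhp}, and comparing dependently typed terms after erasing dependencies follows \cite{hp}.

\section{Syntax}\label{sec:syn}
We assume familiarity with the rules of ILDTT \cite[Section 2]{vakar}. A context $\Delta;\Xi$ has an intuitionistic region $\Delta$ and a linear region $\Xi$, and types depend only on $\Delta$. We write ILDTT$_\Phi$ for the system with the type formers in $\Phi$, and put
\[ \M:=\{I,\otimes,\multimap,!,\Sigma,\Pi\}. \]
The other type formers are $\top,\&,0,\oplus$ and $\Id$. Each comes with its computation (-C) and uniqueness (-U) rules. The commuting conversions apply in every linear position, that is, every position not under a $!$. As usual, substitution respects judgemental equality. We regard $\langle\rangle$ and $\mathrm{false}(t)$ as recording the linear variables that they discard, as soundness requires.

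\subsubsection*{Signatures}
We work over an arbitrary \emph{signature}: a list of type constants and term constants, each declared over the earlier ones, with no equations. A type constant $\alpha$ has an intuitionistic context of parameters, and $\alpha(c_1,\dots,c_k)$ is a type whenever the $c_i$ are terms of the parameter types with no linear variables. We treat term constants as intuitionistic variables that belong to every context and are never bound or removed.

Until the end of Section~\ref{sec:sem} we fix $\Phi\subseteq\M$ and work in ILDTT$_\Phi$.

\begin{lemma}[Inversion]\label{lem:inv}
Judgementally equal types have the same outermost type former or constant, and judgementally equal components or arguments.
\end{lemma}
\begin{proof}
The relation just described is an equivalence relation. It is closed under the congruence rules, weakening, exchange, substitution and conversion of contexts. No other rule concludes an equality of types.\qed
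\end{proof}

\subsubsection*{Interfaces}
A type is \emph{atomic} if it has the form $\alpha(\vec c)$, \emph{negative} if its outermost former is $\multimap$ or $\Pi$, and \emph{positive} otherwise. An \emph{interface} over $\Delta$ is a pair $\Gamma=(\Theta;\Xi)$ such that $\Delta,\Theta;\Xi$ is a context and every type in $\Xi$ is atomic or negative. Interfaces are concatenated componentwise.

To each type $A$ we attach an interface $\pat(A)$, a \emph{pattern} $p_A:A$ in the variables of $\pat(A)$, an interface $\inp(A)$, and an atomic or positive \emph{result type} $A^\circ$ over $\inp(A)$:
\[
\begin{array}{l|l|l|l|l}
A & \pat(A) & p_A & \inp(A) & A^\circ\\ \hline
\alpha(\vec c) & (\cdot\,;y:A) & y & (\cdot\,;\cdot) & A\\
I & (\cdot\,;\cdot) & * & (\cdot\,;\cdot) & A\\
B\otimes C & \pat(B)\,\pat(C) & p_B\otimes p_C & (\cdot\,;\cdot) & A\\
!B & (x:B;\cdot) & !x & (\cdot\,;\cdot) & A\\
\Sigma_{!x:!B}C\; & (x:B;\cdot)\,\pat(C)\; & !x\otimes p_C\; & (\cdot\,;\cdot) & A\\
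B\multimap C & (\cdot\,;y:A) & y & \pat(B)\,\inp(C) & C^\circ\\
\Pi_{!x:!B}C & (\cdot\,;y:A) & y & (x:B;\cdot)\,\inp(C)\; & C^\circ
\end{array}
\]
We put $\out(A):=\pat(A^\circ)$. If $f:A$ and $\vec y$ lists the variables of $\inp(A)$, then $f@\vec y:A^\circ$ denotes $f$ applied to the successive arguments $p_B$ or $!x$. We write $\lbi{s}{p_A}{L}$ for the evident iterated elimination. When $p_A$ is a variable, this is a linear substitution.

\begin{lemma}[Patterns]\label{lem:pat}
Up to judgemental equality, the following maps are bijections, and they commute with substitution.
\begin{enumerate}
\item $K\mapsto K[p_A/z]$, from terms $\Delta;\Xi,z:A\vdash K:C$ to terms of type $C$ in $\Delta;\Xi$ extended by $\pat(A)$. The inverse is $L\mapsto\lbi{z}{p_A}{L}$.
\item $f\mapsto f@\vec y$, from terms $\Delta;\Xi\vdash f:A$ to terms of type $A^\circ$ in $\Delta;\Xi$ extended by $\inp(A)$.
\end{enumerate}
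In particular, for $K$ as in (1) and any $s:A$ over $\Delta$,
\begin{equation}\label{eq:cc}
K[s/z]\equiv\lbi{s}{p_A}{K[p_A/z]}.
\end{equation}
\end{lemma}
\begin{proof}
Use induction on $A$. In (1), one composite is the identity by the -C rule. For the other, expand $z$ by the -U rule and move the elimination to the outside by a commuting conversion. Part (2) follows from (1) and the -C and -U rules for $\multimap$ and $\Pi$.\qed
\end{proof}

For a term $\Delta;z_1:B_1,\dots,z_m:B_m\vdash t:A$, we define its \emph{transpose}
\[ t^\flat:=t[p_{B_1}/z_1,\dots,p_{B_m}/z_m]@\vec y. \]
This has type $A^\circ$ in $\Delta$ extended by $\pat(B_1)\cdots\pat(B_m)\,\inp(A)$. By Lemma~\ref{lem:pat}, $t\equiv u$ if and only if $t^\flat\equiv u^\flat$.

Forgetting dependencies gives \emph{shapes}. A linear variable of atomic type has shape $o$. Any other variable, of type $A$, has the \emph{arrow shape} $\Gamma\to\Gamma'$, where $\Gamma$ and $\Gamma'$ are the shapes of $\inp(A)$ and $\out(A)$. The shape of an interface consists of the two lists of shapes of its variables. Shapes are finite expressions, and they are invariant under substitution and judgemental equality.

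\subsubsection*{Nets}
Our normal forms are \emph{nets}: the bodies $b$, tuples $v$ and abstractions $w$ of the grammar
\[
\begin{array}{ll}
b::=\ret v\ \mid\ \vec y\leftarrow h(v);\,b\qquad & v::=(w_1,\dots,w_k;\,r_1,\dots,r_l)\\
w::=\lambda\vec y.\,b & r::=y\ \mid\ w.
\end{array}
\]
We call $\vec y\leftarrow h(v)$ a \emph{step}, with \emph{head} the variable $h$. It binds $\vec y$ in the rest of the body. The $w_i$ are \emph{boxes}. An entry $r_j$ is either a variable of shape $o$, called a \emph{leaf}, or a \emph{linear abstraction}. Nets carry shapes, which must match, but no types. A bound linear variable occurs exactly once, with no box between it and its binder. We identify nets that differ by renaming bound variables.

We define simultaneously when a net is \emph{well typed}, in a context whose linear types are atomic or negative, and its \emph{denotation} $|-|$.
\begin{itemize}
\item[$\bullet$] $\lambda\vec y.b$ has type $A$ if $b$ has type $A^\circ$ in the context extended by $\inp(A)$. It denotes the term $f$ with $f@\vec y\equiv|b|$.
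\item[$\bullet$] $v$ \emph{fits} $(x_1:A_1,\dots,x_k:A_k;\,y_1:B_1,\dots,y_l:B_l)$ if each $w_i$ has type $A_i[|\vec w|/\vec x]$ with no linear variables, each $r_j$ has type $B_j[|\vec w|/\vec x]$, and the $r_j$ partition the linear context. Here $r_j$ is a leaf if $B_j$ is atomic, and an abstraction if $B_j$ is negative. The tuple denotes a substitution, which we write $[v]$.
\item[$\bullet$] $\ret v$ has the atomic or positive type $C$ if $v$ fits $\pat(C)$. It denotes $p_C[v]$.
\item[$\bullet$] $\vec y\leftarrow h(v);b$ has type $C$ if $h$ is a variable of arrow shape and type $A$, the tuple $v$ fits $\inp(A)$, and $b$ has type $C$ after the context is extended by $\out(A)[v]$. The linear variables are partitioned among $h$, $v$ and $b$. The body denotes $\lbi{(h@v)}{p_{A^\circ}}{|b|}$.
\end{itemize}
Types are compared only at leaves, and up to judgemental equality. By Lemma~\ref{lem:inv} and induction, well-typedness and the denotation depend only on the net, the context and the type, all up to judgemental equality. They are stable under weakening and exchange.

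\subsubsection*{Some Basic Results}
We first show that nets suffice to denote all terms.

\begin{lemma}[Substitution]\label{lem:sub}
Let $n$ be a well-typed net whose context includes the variables of an interface $\Gamma$, and let $v$ fit $\Gamma$. Then some well-typed net denotes $|n|[v]$.
\end{lemma}
\begin{proof}
We use induction on the largest size of a shape in $\Gamma$ and, inside that, on $n$. A subnet receives those linear entries of $v$ that it uses. Substitution commutes with the constructs of nets and replaces a leaf by a leaf. So the only case to consider is $n=(\vec y\leftarrow h(u);b)$, where $h:A$ belongs to $\Gamma$. Let $\lambda\vec z.b_h$ be the entry of $v$ for $h$.

The inner hypothesis gives nets $u'$ and $b'$ denoting $|u|[v]$ and $|b|[v]$. The variables of $\inp(A)$ and $\out(A)$ have smaller shapes than $h$. Hence the outer hypothesis gives a body $e_1;\dots;e_m;\ret v'$ denoting $|b_h|[u']$, and then a body $b''$ denoting $|b'|[v']$. By Lemma~\ref{lem:pat}, the body $e_1;\dots;e_m;b''$ denotes $|n|[v]$.\qed
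\end{proof}

\begin{theorem}[Normal Forms]\label{thm:nf}
For every term $t$ there is a well-typed body $b$ with $|b|\equiv t^\flat$.
\end{theorem}
\begin{proof}
Call $t$ \emph{tame} if such a body exists. By induction on shapes, define $\eta(y):=y$ for $y$ of shape $o$, and
\[ \eta(h):=\lambda\vec y.\;\vec z\leftarrow h(\eta(\vec y));\;\ret\eta(\vec z) \]
for $h$ of arrow shape. By Lemma~\ref{lem:pat}, $\eta(h)$ denotes $h$. So intuitionistic variables and linear variables of negative type are tame. The transpose of a linear variable of any other type $A$ is $p_A$, which is denoted by $\ret\eta(\vec y)$.

Tame terms are closed under weakening, exchange and conversion. They are also closed under substitution of a tame $s:A$ for a variable $z$ of a tame $t$. Indeed, let $b_s$ and $b_t$ be the bodies for $s$ and $t$. If $z$ is intuitionistic or $A$ is negative, use Lemma~\ref{lem:sub} to substitute $\lambda\vec y.b_s$ for $z$ in $b_t$. Otherwise write $b_s=(e_1;\dots;e_m;\ret v)$, substitute $v$ for the variables of $\pat(A)$ in $b_t$, and prefix $e_1;\dots;e_m$.

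It remains to treat the logical rules. The rules $\multimap$-I and $\Pi$-I do not change the transpose, up to exchange. Nor does the elimination of a linear \emph{variable} of positive type, and a general elimination is a substitution instance of such an elimination. All other rules produce substitution instances of the terms
\[ f(y),\qquad f(!x),\qquad *,\qquad y\otimes y',\qquad !x,\qquad !x\otimes y, \]
where $f,y,y'$ are linear variables and $x$ is an intuitionistic one. Each of these has the same transpose as a linear variable, so is tame. The theorem follows by induction on typing derivations.\qed
\end{proof}

The commuting conversions leave two moves on nets, which may be made at any depth.
\begin{itemize}
\item[$\bullet$] A \emph{swap} exchanges two adjacent steps, the second of which mentions no variable bound by the first. We write $\approx$ for the equivalence generated by swaps.
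\item[$\bullet$] A \emph{float} applies to a linear abstraction $\lambda\vec y.(e;b)$ in which the step $e$ does not mention $\vec y$. It replaces this abstraction by $\lambda\vec y.b$, and puts $e$ immediately before the step or the $\mathrm{ret}$ in whose tuple the abstraction stands.
\end{itemize}
We do not yet claim that these moves preserve typing.

An abstraction $\lambda\vec y.(e_1;\dots;e_m;\ret v)$ is \emph{prime} if each $e_i$ mentions a variable that is in $\vec y$ or is bound by an earlier $e_j$. A net is \emph{canonical} if all linear abstractions inside it are prime. Boxes need not be prime. Both notions are invariant under $\approx$.

\begin{lemma}[Canonical Nets]\label{lem:can}
Every body can be made canonical by swaps and floats.
\end{lemma}
\begin{proof}
A step that violates primality can be swapped to the front and floated. This lowers the sum, over all steps, of the number of enclosing abstractions.\qed
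\end{proof}

\section{Semantics in Vector Spaces}\label{sec:sem}
We recall what we need from \cite[Sections 3 and 4]{vakar}. ILDTT is sound for strict indexed symmetric monoidal categories with comprehension that support its type formers. Here $\Sigma$ and $\Pi$ are the left and right adjoints of reindexing along a projection, and $\Id$ is given by the left adjoint of reindexing along a diagonal. These adjoints must satisfy the Beck--Chevalley condition, and the left adjoints also Frobenius reciprocity. The type $!A$ is $\Sigma_{!x:!A}I$. The other type formers are the usual structure on the fibres, preserved by reindexing.

In $\Fam(\V)$, an intuitionistic context is a set of \emph{environments}, a type is a family of objects of $\V$, and a term is a family of morphisms. An intuitionistic variable of type $A$ ranges over the \emph{points} $I\to A$. The types $\Sigma$ and $\Pi$ are the coproduct and the product indexed by these points. The type $\Id_{!A}(a,a')$ is $I$ if $a=a'$ and initial otherwise. If $\V$ is complete, cocomplete and closed, then $\Fam(\V)$ supports all type formers. For $\V=\Vect_F$, points are vectors, and $!A$ is the free vector space $F\langle A\rangle$ on the set $A$, with basis $(\delta_\xi)_{\xi\in A}$.

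Fix a field $F$ of characteristic zero and an $F$-vector space $X$ of countably infinite dimension. An interpretation of the signature in $\Fam(\Vect_F)$ is \emph{standard} if each type constant is the constant family at $X$. The term constants may be any vectors. We write $t\doteq u$ if $t$ and $u$ agree in all standard interpretations.

\begin{theorem}[Completeness]\label{thm:main}
Let $\Phi\subseteq\M$, and let $\Delta;\Xi\vdash t,u:A$ be terms of $\mathrm{ILDTT}_\Phi$ over any signature. Then $\Delta;\Xi\vdash t\equiv u:A$ is derivable in $\mathrm{ILDTT}_\Phi$ if and only if $t\doteq u$.
\end{theorem}
One direction is soundness. The other occupies the rest of this section.

\subsubsection*{Separating Nets}
Interpret shapes by $\sem{o}:=X$, $\sem{\Gamma\to\Gamma'}:=\mathrm{Hom}(\sem{\Gamma},\sem{\Gamma'})$ and
\[ \sem{(s_1,\dots,s_k;s'_1,\dots,s'_l)}:=F\langle\sem{s_1}\rangle\otimes\dots\otimes F\langle\sem{s_k}\rangle\otimes\sem{s'_1}\otimes\dots\otimes\sem{s'_l}. \]
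For a matching list of vectors $\vec\xi=(\xi_1,\dots,\xi_k;\xi'_1,\dots,\xi'_l)$, write
\[ \langle\vec\xi\,\rangle:=\delta_{\xi_1}\otimes\dots\otimes\delta_{\xi_k}\otimes\xi'_1\otimes\dots\otimes\xi'_l. \]
Given vectors for its free variables, a net has a \emph{value}:
\[
\begin{array}{ll}
\sem{(\vec w;\vec r)}:=\langle\sem{\vec w};\sem{\vec r}\rangle, & \sem{\ret v}:=\sem{v},\\[2pt]
\sem{\lambda\vec y.b}\langle\vec\xi\,\rangle:=\sem{b}_{\vec y:=\vec\xi}\,,\qquad & \sem{\vec y\leftarrow h(v);b}:=\sem{\lambda\vec y.b}\bigl(\sem{h}\sem{v}\bigr).
\end{array}
\]
The third clause defines a linear map because bound linear variables are used linearly.

In a standard interpretation, every type $A$ is a constant family. The bijections of Lemma~\ref{lem:pat} become isomorphisms $\sem{A}\cong\sem{\pat(A)}$ and $\sem{A}\cong\mathrm{Hom}(\sem{\inp(A)},\sem{\out(A)})$. Under these, the interpretation of $|n|$ is $\sem{n}$ for every well-typed net $n$, by induction on $n$.

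\begin{theorem}[Separation]\label{thm:sep}
Let $b_0$ and $b_1$ be canonical bodies of the same shape. If $\sem{b_0}=\sem{b_1}$ for all values of the free variables, then $b_0\approx b_1$.
\end{theorem}
\begin{proof}
The \emph{size} of a net is its number of heads and leaves. Let $N\geq1$ bound the sizes of $b_0$ and $b_1$. We construct particular vectors, called names, at which the value of a canonical net of size at most $N$ determines the net.

\smallskip\noindent\emph{Step 1: names and events.}
Start with a countably infinite set of \emph{basic names} of each shape. A net is \emph{closed} if all its free variables are names. Names are subject to no linearity constraint. For an arrow shape $s$, let $\Bx(s)$ be the set of $\approx$-classes of closed canonical abstractions of shape $s$ and size at most $N$. Let $\Val(s)\subseteq\Bx(s)$ consist of the prime ones, and let $\Val(o)$ be the set of names of shape $o$. For $\Gamma=(s_1,\dots,s_k;s'_1,\dots,s'_l)$, put $\Val(\Gamma):=\prod_i\Bx(s_i)\times\prod_j\Val(s'_j)$.

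An \emph{event} is a triple $e=(h,v,i)$, where $h$ is a name of some shape $\Gamma\to\Gamma'$, $v\in\Val(\Gamma)$, and $i\in\{1,\dots,3N\}$ is a \emph{tag}. With each event we introduce a tuple $\vec n_e$ of new, distinct names matching $\Gamma'$, its \emph{outputs}. We repeat this $\omega$ times, so that these definitions refer to all names. There are countably many names and events.

A basic name \emph{lies below} itself, below every net or event in which a name above it occurs, and below the outputs of every event above it. Only finitely many basic names lie below a given net or event.

Number the events injectively by $\#e\in\mathbb N$, and put
\[ Q:=(3N)^N+1,\qquad \kappa(e):=Q^{(N+1)^{\#e}}. \]
For a multiset $E$ of events, let $\kappa(E)$ be the product of the $\kappa(e)$.

\smallskip\noindent\emph{Step 2: runs.}
Let $b$ be a closed canonical body of size at most $N$, returning a tuple of shape $\Gamma$. A \emph{run} of $b$ chooses a tag $i$ for the first step $\vec y\leftarrow h(v)$, forms the event $e=(h,v,i)$, substitutes $\vec n_e$ for $\vec y$, and continues with the next step. Its \emph{trace} $(E,r)$ consists of the multiset $E$ of its events and the final tuple $r\in\Val(\Gamma)$. There are fewer than $Q$ runs. Define
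\[ \Exp(b):=\sum_{\text{runs}}\kappa(E)\,r\ \in\ F\langle\Val(\Gamma)\rangle. \]
Swaps do not change the multiset of traces, so $\Exp(b)$ depends only on the $\approx$-class of $b$. We need two facts.

(A) \emph{Suppose that runs of $b$ and $b'$ have the same trace, that its events are distinct, and that none of their outputs occurs in $b$ or $b'$. Then $b\approx b'$.}

Indeed, each of the two runs renames the variables bound by the steps injectively, to names that do not otherwise occur. So, up to renaming and swaps inside tuples, $b$ and $b'$ are lists of the same steps followed by the same $\ret r$. In both lists, each step comes after those whose outputs it mentions. Two linear extensions of a finite partial order are related by exchanges of adjacent incomparable elements, and these exchanges are swaps.

(B) \emph{Consider a nonzero formal integer combination of traces. Suppose that all its events have number at least $j$, and that all its coefficients have absolute value less than $\beta:=Q^{(N+1)^j}$. Then its image under $(E,r)\mapsto\kappa(E)\,r$ is nonzero.}

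Indeed, fix an $r$ that occurs. As $|E|\leq N$, uniqueness of expansions in base $N+1$ shows that distinct multisets $E$ give distinct powers $\kappa(E)$ of $\beta$. If the sum vanished, the nonzero coefficient of the lowest power would be divisible by $\beta$. So the sum is a nonzero integer, and $F$ has characteristic zero.

\smallskip\noindent\emph{Step 3: independence.}
For $w=\lambda\vec y.b\in\Bx(s)$, let $\varepsilon(w)$ be the function $\vec a\mapsto\Exp(b[\vec a/\vec y])$ on tuples of names. We claim the following.
\begin{enumerate}
\item[(a)] $\Exp$ is injective on $\approx$-classes, and $\varepsilon$ is injective on $\Bx(s)$.
\item[(b)] For an arrow shape $s$, the $\varepsilon(w)$ with $w\in\Val(s)$ are linearly independent.
\end{enumerate}

For (a), let $b\not\approx b'$. Build a run of $b$ whose events are distinct and have no output occurring in $b$ or $b'$. This is possible: at each step, the earlier events exclude fewer than $N$ tags, and the names in $b$ and $b'$ exclude at most $2N$. By (A), its trace is not a trace of $b'$. By (B) with $j=0$, we get $\Exp(b)\neq\Exp(b')$. The statement about $\varepsilon$ follows by taking for $\vec a$ distinct basic names that occur in neither abstraction.

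For (b), the functions $\varepsilon(w)$ have integer coordinates, so it suffices to rule out integer relations. Let $w_i=\lambda\vec y.b^i$ be finitely many distinct elements of $\Val(s)$, and let $m_i$ be nonzero integers. Choose $j$ with $Q\sum_i|m_i|<Q^{(N+1)^j}$. Choose distinct basic names $\vec a$ that lie below no $w_i$ and below no event of number less than $j$.

Since the $w_i$ are prime, induction along a run of $b^i[\vec a/\vec y]$ shows that each of its events lies above a member of $\vec a$. So these events have number at least $j$, and their outputs occur in none of the bodies $b^{i'}[\vec a/\vec y]$. These bodies are pairwise inequivalent. By (A), a run of $b^1[\vec a/\vec y]$ with distinct tags has a trace that belongs to none of the others. Now (B) gives $\sum_i m_i\,\varepsilon(w_i)(\vec a)\neq0$.

\smallskip\noindent\emph{Step 4: reading back.}
By induction on the shape $s$, we define a vector $\sem{a}\in\sem{s}$ for each name $a$ of shape $s$, a linear map $q_s:\sem{s}\to F\langle\Val(s)\rangle$ and, for arrow shapes, a function $d_s:\sem{s}\to F\langle\Bx(s)\rangle$. Once these are defined for the entries of $\Gamma$, they give a linear map
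\[ q_\Gamma:\sem{\Gamma}\to F\langle\Val(\Gamma)\rangle,\qquad \langle\vec\xi\,\rangle\mapsto d(\xi_1)\otimes\dots\otimes d(\xi_k)\otimes q(\xi'_1)\otimes\dots\otimes q(\xi'_l). \]

For $s=o$, identify $X$ with $F\langle\Val(o)\rangle$, and put $\sem{a}:=a$ and $q_o:=\mathrm{id}$. For $s=\Gamma\to\Gamma'$ and $f\in\sem{s}$, let $\theta(f)$ be the function $\vec a\mapsto q_{\Gamma'}(f\langle\sem{\vec a}\rangle)$. It depends linearly on $f$.
\begin{itemize}
\item[$\bullet$] By (b), there is a linear map $R$ from the space of all such functions to $F\langle\Val(s)\rangle$ with $R(\varepsilon(w))=w$ for $w\in\Val(s)$. Put $q_s:=R\circ\theta$.
\item[$\bullet$] Put $d_s(f):=w$ if $\theta(f)=\varepsilon(w)$ for some $w\in\Bx(s)$, and $d_s(f):=0$ if there is no such $w$. This is well defined by (a).
\item[$\bullet$] For a name $h$ of shape $s$, let $\sem{h}$ be $q_\Gamma$ followed by the linear map
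\[ v\ \mapsto\ \sum_{i=1}^{3N}\kappa(h,v,i)\,\langle\sem{\vec n_{(h,v,i)}}\rangle\qquad(v\in\Val(\Gamma)). \]
\end{itemize}
For closed canonical nets of size at most $N$, we then have
\[ q_\Gamma\sem{b}=\Exp(b),\qquad \theta\sem{w}=\varepsilon(w),\qquad q_\Gamma\sem{v}=v. \]
We prove these together by induction on the number of constructors, which is unchanged when names are substituted for variables. The second equation follows from the first for the bodies $b[\vec a/\vec y]$. The third follows from the second and the definitions of $d$ and $q$. The first follows from the third if $b=\ret v$. If $b=(\vec y\leftarrow h(v);b')$, the third equation gives
\[ \sem{b}=\sum_{i=1}^{3N}\kappa(h,v,i)\,\sem{b'[\vec n_{(h,v,i)}/\vec y]}, \]
and we apply $q_\Gamma$ and the induction hypothesis.

Finally, replace the free variables of $b_0$ and $b_1$ by distinct basic names. The resulting closed bodies have the same value, and hence the same image under $\Exp$. By (a), $b_0\approx b_1$.\qed
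\end{proof}

\subsubsection*{Rank}
To show that swaps and floats preserve typing, we shall need completeness for the arguments of the types at the leaves of a net. These arguments are not subterms of the net, and they can be much larger than it. We therefore use a second model to supply a measure for the induction.

Sets with an action of $(\mathbb N,+)$, written $n+\xi$, form a complete and cocomplete symmetric monoidal closed category with unit $\mathbb N$. The points of an object are its elements. A \emph{marked} object is an object $Y$ with an element $\iota_Y$ and an equivariant map $\mu:Y\to\mathbb N$. Morphisms of marked objects ignore the marks. We mark the type formers as follows, and treat $!Y$ as $\Sigma_{\xi\in Y}I$:
\[
\begin{array}{l|l|l}
 & \iota & \mu\\ \hline
I & 0 & n\mapsto n\\
Y\otimes Z & \iota_Y\otimes\iota_Z & \xi\otimes\zeta\mapsto\mu\xi+\mu\zeta\\
\Sigma_{\xi\in Y}Z_\xi\; & (\iota_Y,\iota_{Z_{\iota_Y}}) & (\xi,\zeta)\mapsto\mu\xi+\mu\zeta\\
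Y\multimap Z & \xi\mapsto\mu\xi+\iota_Z & f\mapsto\mu(f\iota_Y)\\
\Pi_{\xi\in Y}Z_\xi & \xi\mapsto\mu\xi+\iota_{Z_\xi}\; & f\mapsto\mu(f\iota_Y)
\end{array}
\]
The universal properties are unaffected and the marks are defined pointwise, so families of marked objects form a model of ILDTT$_\M$. In it, interpret $\alpha(\xi_1,\dots,\xi_k)$ as $\mathbb N$, with
\[ \iota=0,\qquad \mu(n)=n+1+\textstyle\sum_i\mu\xi_i, \]
and interpret each term constant as $\iota$.

The \emph{generic environment} of a context gives each variable in turn the value $\iota$. The \emph{rank} $\rho(t)\in\mathbb N$ of a term is $\mu$ of its value in the generic environment. By soundness, rank is invariant under judgemental equality. It is also invariant under weakening, since generic environments restrict to generic environments.

\begin{lemma}[Rank]\label{lem:rank}
We have $\rho(t^\flat)=\rho(t)$ for every term $t$. If a leaf of a well-typed body $b$ has type $\alpha(\vec c)$, then $\rho(c_i)<\rho(|b|)$ for all $i$.
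\end{lemma}
\begin{proof}
For a list $\vec\xi$ of values, let $\mu\vec\xi$ be the sum of their images under $\mu$. Let $\vec\iota$ be the generic list of values for an interface. Induction on $A$, using the table, gives
\[ p_A[\vec\iota\,]=\iota_A,\qquad \mu(p_A[\vec\xi\,])=\mu\vec\xi,\qquad \mu f=\mu(f@\vec\iota\,),\qquad \iota_A@\vec\xi=\mu\vec\xi+\iota_{A^\circ[\vec\xi\,]}. \]
The first and third equations give $\rho(t^\flat)=\rho(t)$, and also $\rho(|\lambda\vec y.b|)=\rho(|b|)$.

Let $\rho(v)$ be the sum of the ranks of the entries of a tuple $v$. The second equation gives $\rho(|\ret v|)=\rho(v)$. In a generic environment, a head $h$ has value $\iota$, so $h@v$ has value $\rho(v)+p_{A^\circ}[\vec\iota\,]$. The rest of the body is therefore again evaluated in a generic environment, and
\[ \rho(|\vec y\leftarrow h(v);b|)=\rho(v)+\rho(|b|). \]
So $\rho(|b|)$ is the sum of the ranks of the leaves of $b$. A leaf of type $\alpha(\vec c)$ has rank $1+\sum_i\rho(c_i)$.\qed
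\end{proof}

\subsubsection*{Completeness}
We now combine the two models.

\begin{proof}[of Theorem~\ref{thm:main}]
We show by induction on $m$, for all contexts at once, that $t\doteq u$ implies $t\equiv u$ whenever $\rho(t),\rho(u)\leq m$. Call a well-typed net \emph{low} if all arguments of the types of its leaves have rank less than $m$. By Lemma~\ref{lem:rank}, a well-typed body of rank at most $m$ is low, and so are its subnets.

Say that a context $\Delta'$ is a \emph{part} of $\Delta$ if its variables form a sublist of those of $\Delta$, and their types, after weakening, are judgementally equal to those in $\Delta$.

\smallskip\noindent\emph{Claim 1.} Let $n$ be a low net in $\Delta;\Xi$ whose free intuitionistic variables lie in a part $\Delta'$ of $\Delta$. Suppose that $\Xi$ and the type or interface of $n$ are judgementally equal to weakenings of given ones over $\Delta'$. Then $n$ is well typed over $\Delta'$, and its denotation there weakens to its denotation over $\Delta$.

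We use induction on $n$. A head has its type over $\Delta'$. At a binder, extend $\Delta'$ by the interface computed over $\Delta'$; the result is a part of the corresponding extension of $\Delta$. In a tuple, treat the boxes from left to right. Their denotations over $\Delta'$ weaken to the old ones, so the hypothesis on types holds for the later entries.

Only the case of a leaf remains. Over $\Delta'$, it has a declared type $\alpha(\vec c)$ and an expected type $\alpha(\vec c\,')$, and these become equal over $\Delta$. By Lemma~\ref{lem:inv}, $c_i\equiv c'_i$ over $\Delta$. Both terms have rank less than $m$, because $n$ is low. Suppose that $c_j\equiv c'_j$ over $\Delta'$ for all $j<i$, so that $c_i$ and $c'_i$ have the same type there. In a standard interpretation, every environment of $\Delta'$ extends to $\Delta$ by zero vectors. Hence $c_i\doteq c'_i$ over $\Delta'$, and the induction hypothesis on $m$ gives $c_i\equiv c'_i$ over $\Delta'$. Thus the leaf is well typed over $\Delta'$.

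\smallskip\noindent\emph{Claim 2.} A swap or a float takes a well-typed body of rank at most $m$ to a well-typed body with the same denotation.

In either move, a step $e=(\vec y\leftarrow h(v))$ passes outwards across a binder whose variables it does not mention, and becomes the first step of some sub-body $b^*$. Let $\Delta$ be the intuitionistic context of $b^*$. The head $h$ and the linear variables of $v$ are declared outside that binder, so their types lie over $\Delta$. By Claim 1, $v$ is well typed over $\Delta$. Hence so are $s:=h@v$ and the interface bound by $e$. Weakening and exchange now show that the new sub-body is well typed.

The old denotation of $b^*$ has the form $K[s/z]$, where $z$ is a linear variable. This is because $e$ has not left a box. The new denotation is $\lbi{s}{p}{K[p/z]}$, where $p$ is the pattern of the type of $s$. The two are equal by (\ref{eq:cc}). Since $b^*$ keeps its denotation, all types in the surrounding net are unchanged up to judgemental equality. So the whole body remains well typed, and keeps its denotation and its rank.

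\smallskip
Now let $t\doteq u$, with both ranks at most $m$. By Theorem~\ref{thm:nf}, there are bodies denoting $t^\flat$ and $u^\flat$. By Lemma~\ref{lem:can} and Claim 2, we may take them to be canonical. They have the same value for all values of their free variables, so by Theorem~\ref{thm:sep} they are related by swaps. Claim 2 gives $t^\flat\equiv u^\flat$, and therefore $t\equiv u$.\qed
\end{proof}

\begin{corollary}[Metatheory]
Let $\Phi\subseteq\M$, and let $t$ and $u$ be terms of $\mathrm{ILDTT}_\Phi$ with the same context and type.
\begin{enumerate}
\item Given their typing derivations, it is decidable whether $t\equiv u$.
\item If $t\equiv u$ is derivable in a larger intuitionistic context, or in ILDTT with all type formers, then it is derivable in $\mathrm{ILDTT}_\Phi$ in the original context.
\item Erase dependencies by sending $\alpha(\vec c)$ to $\alpha$, $\Pi_{!x:!A}B$ to $!A\multimap B$, and $\Sigma_{!x:!A}B$ to $!A\otimes B$. If the erasures of $t$ and $u$ are equal in DILL, then $t\equiv u$.
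\end{enumerate}
\end{corollary}
\begin{proof}
The constructions of Theorem~\ref{thm:nf} and Lemma~\ref{lem:can} are effective, and $\approx$-classes are finite. The proof above shows that $t\equiv u$ exactly when the resulting canonical bodies are related by swaps. This gives (1). The hypotheses of (2) and (3) imply $t\doteq u$, since $\Fam(\Vect_F)$ supports all type formers, environments extend by zero vectors, and standard interpretations factor through erasure.\qed
\end{proof}

\section{Some Non-Discrete Models: The Limits of Families}\label{sec:lim}
We now show that Theorem~\ref{thm:main} cannot be extended to other fields or to larger sets of type formers. All examples are over the empty signature. For $u:I$ we write $u\cdot v$ for $\lbi{u}{*}{v}$, and we write $c(x,y)$ for $c(!x)(!y)$. Recall that the \emph{scalars} $I\to I$ of a symmetric monoidal category form a commutative monoid.

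\begin{theorem}[Characteristic]\label{thm:char}
$\Fam(\Vect_F)$ is complete for $\mathrm{ILDTT}_\M$ if and only if $F$ has characteristic zero.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:main}. Let $F$ have characteristic $p>0$. In the intuitionistic context
\begin{equation}\label{eq:ctx}
t:{!I},\qquad c:\Pi_{!x:!I}\Pi_{!y:!I}I,
\end{equation}
compare the $p$-th power of $\lbi{t}{!x}{c(x,x)}$ with
\[ \lbi{t}{!x_1}{\cdots\ \lbi{t}{!x_p}{c(x_1,x_2)\cdot c(x_2,x_3)\cdots c(x_p,x_1)}}. \]
If $t=\sum_a t_a\delta_a$ and $K$ is the finite matrix $(t_a\,c(a,b))_{a,b}$, their values are $(\mathrm{tr}\,K)^p$ and $\mathrm{tr}(K^p)$. These agree in characteristic $p$. Over $\mathbb Q$ they differ when $K$ is the $2\times2$ identity matrix, so the equation is not derivable.\qed
\end{proof}

One might hope that a better choice of $\V$, or all choices together, would cover the whole of ILDTT. This is not so.

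\begin{theorem}[Maximality]\label{thm:sharp}
Let $\Phi\supseteq\M$. The class of all models $\Fam(\V)$ that support $\Phi$ is complete for $\mathrm{ILDTT}_\Phi$ if and only if $\Phi=\M$.
\end{theorem}
By Theorem~\ref{thm:main}, it is enough to find, for each type former outside $\M$, an underivable equation that uses only that former and $\M$ and holds in all these models. For $\Id$, $\top$ and $0$, the equation will hold by excluded middle. For $\&$ and $\oplus$, it will hold because every set can be linearly ordered.

\begin{lemma}[Case Distinctions]\label{lem:lem}
Such an equation exists for each of $\Id$, $\top$ and $0$.
\end{lemma}
\begin{proof}
Given terms $s_1,s_2:S$ and intuitionistic variables $t_1,t_2:T$ and $c:\Pi_{!x:!S}\Pi_{!y:!T}I$, consider
\begin{equation}\label{eq:or}
c(s_1,t_1)\cdot c(s_2,t_2)\ \equiv\ c(s_1,t_2)\cdot c(s_2,t_1).
\end{equation}
In $\Fam(\V)$, this holds at every environment in which $s_1=s_2$ or $t_1=t_2$. We choose the data so that one of these always happens.
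\begin{itemize}
\item[$\bullet$] For $\Id$, let $s_1,s_2:I$ be intuitionistic variables, and let $T:=\Id_{!I}(s_1,s_2)\multimap I$. If $s_1\neq s_2$, the identity type is initial, so $T$ has only one point.
\item[$\bullet$] For $\top$, let $s_1:=\lambda_{y:\top}\,y\otimes\langle\rangle$ and $s_2:=\lambda_{y:\top}\,\langle\rangle\otimes y$, and let $T:=\Pi_{!x:!(\top\multimap I)}I$. If there is no morphism $\top\to I$, then $T$ is an empty product and has only one point. If there is one, then the identity of $\top$ factors through it, so $s_1$ and $s_2$ both equal $\top\to I\cong I\otimes I\to\top\otimes\top$.
\item[$\bullet$] For $0$, use the previous example with the terminal object $0\multimap I$ in place of $\top$, and $\lambda_{z:0}\mathrm{false}(z)$ in place of $\langle\rangle$.
\end{itemize}

We refute all three equations in a two-level model, obtained by glueing as in \cite{glue}. Let $\V_0$ consist of sequences $(Y_n)_{n\in\mathbb N}$ of sets with an $(\mathbb N,+)$-action, with $(Y\otimes Z)_n=\coprod_{i+j=n}Y_i\otimes Z_j$. Its unit is $\mathbb N$ in degree $0$. Let $\V_1$ be pointed sets with the smash product. Let $H:\V_0\to\V_1$ send $Y$ to the set of orbits of $\coprod_nY_n$, with a base point added. Then $H$ is strong symmetric monoidal and sends every scalar to the identity. Its right adjoint $G$ puts the given set in every degree, with trivial action.

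A context of the model is a function $\pi:\Delta_0\to\Delta_1$. A type over it consists of families $A_0\in\V_0^{\Delta_0}$ and $A_1\in\V_1^{\Delta_1}$, with morphisms $HA_0(\gamma)\to A_1(\pi\gamma)$. A term is a pair of families of morphisms that commutes with these. Reindexing is precomposition. Comprehension is taken at each level, and $\pi$ sends a point of $A_0(\gamma)$ to its image in $A_1(\pi\gamma)$.

All type formers other than $\multimap$ and $\Pi$ are computed levelwise. These two are as in $\Fam(\V_1)$ at level $1$. At level $0$ they are the pullbacks
\begin{align*}
(A\multimap B)_0&=(A_0\multimap B_0)\times_{A_0\multimap GB_1}G(A_1\multimap B_1),\\
(\Pi_AB)_0&=\textstyle\prod_aB_0(a)\times_{\prod_aGB_1(\pi a)}G\prod_{a'}B_1(a'),
\end{align*}
where $a$ and $a'$ range over the points of $A_0$ and $A_1$. Given a morphism at level $1$, commutation determines the second component of a morphism into such a pullback, and the pullback condition says that the first component commutes with the given morphism. These are the required universal properties. All the formulas are pointwise in the environment, so they are stable under reindexing. Frobenius reciprocity holds at each level.

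In this model we can have $s_1\neq s_2$ and $t_1\neq t_2$ as points at level $0$. For $\Id$, take two different scalars $s_1,s_2$ of $\V_0$. They agree at level $1$, so the identity type is initial at level $0$ and is $I$ at level $1$. The points of $T$ are then the two scalars of $\V_1$. For $\top$, the object $\top\otimes\top$ of $\V_0$ has two elements in degree $1$, and $s_1$ and $s_2$ select different ones. The type $\top\multimap I$ has no point at level $0$ and one at level $1$, so again $T$ has two points. The case of $0$ is isomorphic to that of $\top$.

A value for $c$ is a commuting pair of scalar-valued functions, one at each level. At level $1$, take the constant identity. Any function at level $0$ commutes with this. Take the one that is the shift by $1$ at $(s_1,t_1)$ and the identity elsewhere. Then the two sides of (\ref{eq:or}) differ.\qed
\end{proof}

\begin{lemma}[Sorting]\label{lem:sort}
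Such an equation exists for each of $\&$ and $\oplus$.
\end{lemma}
\begin{proof}
In context (\ref{eq:ctx}), put
\[ f(x,y):=\lbi{t}{!z}{\lbi{t}{!w}{c(x,z)\cdot c(y,w)\cdot z}}, \]
and consider the following equation at type $!I\otimes(I\with I)$:
\begin{equation}\label{eq:sort}
\begin{aligned}
&\lbi{t}{!x}{\lbi{t}{!y}{!(x\cdot y)\otimes\langle f(x,y),f(x,y)\rangle}}\\
\equiv\ &\lbi{t}{!x}{\lbi{t}{!y}{!(x\cdot y)\otimes\langle f(x,y),f(y,x)\rangle}}.
\end{aligned}
\end{equation}
For $\oplus$, replace $I\with I$ by $(I\oplus I)\multimap I$. This is a product of $I$ with itself in every model, and its pairing is definable by a case distinction. So it suffices to treat (\ref{eq:sort}).

\smallskip\noindent\emph{Validity.}
Work in $\Fam(\V)$, and let $S$ be the set of scalars. Then $!I=\coprod_SI$, with injections $\delta_x$. For any family of points $P(x)$ indexed by $S$, let $\int_xP(x)$ be $t$ followed by the copairing of the family. This operation commutes with postcomposition, and hence with pairing. By symmetry of $t\otimes t$, we also have $\int_x\int_y=\int_y\int_x$. For functions $m:S^4\to S$ and $B:S^2\to S$, put
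\[ J(m,B):=\int_x\int_y\int_z\int_w\delta_{xy}\otimes\bigl\langle m(x,y,z,w)\,z,\ m(x,y,z,w)\,B(z,w)\bigr\rangle. \]
With $m:=c(x,z)c(y,w)$, the left side of (\ref{eq:sort}) is $J(m,z)$. Exchanging $z$ and $w$ in $f(y,x)$ shows that the right side is $J(m,w)$.

Choose a linear order on $S$, and put
\[ m'(x,y,z,w):=m(x,y,\min(z,w),\max(z,w)). \]
For fixed $z$ and $w$, either $m'=m$, or $m'$ is $m$ with $x$ and $y$ exchanged. Since $\delta_{xy}=\delta_{yx}$, integrating over $x$ and $y$ first gives $J(m,B)=J(m',B)$. On the other hand, $m'$ is symmetric in $z$ and $w$. Integrating over $z$ and $w$ first, separately in the two components of the pair, gives $J(m',z)=J(m',w)$. So (\ref{eq:sort}) holds.

\smallskip\noindent\emph{Underivability.}
The construction of $\Fam(\V)$ from given structure on $\V$, and the soundness theorem, do not use the axiom of choice. We may therefore carry them out in Fraenkel's basic permutation model of set theory with atoms \cite{jech}. There, every set has a least finite support in the set $\mathbb A$ of atoms, and an atom outside the support is called \emph{fresh}. We use the name abstraction of \cite{gp}.

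A \emph{graph} is a finite multiset of ordered pairs of atoms. Graphs form a commutative monoid under union, which we write as juxtaposition. An \emph{algebra} is a set $Y$ with an action of this monoid and an operation $Y^{\mathbb A}\to Y$, written $P\mapsto\nu_aP(a)$, such that:
\begin{itemize}
\item[$\bullet$] $\nu_aP(a)$ is unchanged when $P$ is altered at finitely many atoms;
\item[$\bullet$] $\nu_a\,gP(a)=g\,\nu_aP(a)$ for every graph $g$;
\item[$\bullet$] $\nu_a\nu_bP(a,b)=\nu_b\nu_aP(a,b)$.
\end{itemize}
Algebras can be presented by generators and relations without choice. Take finite terms in which $\nu$ binds an atom fresh for the presentation, and divide by renaming of bound atoms, the relations, and the action and commutation laws. On the quotient, define $\nu_aP(a)$ by binding a fresh $a$ in any representative of $P(a)$.

All operations of this theory commute with each other. Hence the category $\V$ of algebras is complete, cocomplete and symmetric monoidal closed. Limits and internal homs have pointwise operations, while colimits and tensor products are given by their usual presentations. The unit $I$ is free on one generator. Its elements are the expressions $\nu D.g$, with $g$ a graph and $D$ a finite set of bound atoms, up to renaming of bound atoms.

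Let $\ov a\in I$ be the graph with the single edge $(a,a)$. Put $t:=\nu_a\delta_{\ov a}$. Let $c(\ov a,\ov b)$ be the graph with the single edge $(a,b)$, and let $c$ be the empty graph on all other arguments. Then $\int_xP(x)=\nu_aP(\ov a)$, and
\[ f(\ov a,\ov b)=\nu\{z,w\}.\,(a,z)(b,w)(z,z). \]
For $a\neq b$ this differs from $f(\ov b,\ov a)$, since only the neighbour of $a$ carries a loop.

To separate the two sides of (\ref{eq:sort}), we map $!I\otimes(I\with I)=\coprod_{s\in I}(I\times I)$ to an algebra $E$. The elements of $E$ are the expressions $\nu D.(s,p)$, up to renaming of the bound atoms $D$, where $s\in I$, $p\in I\times I$, and $D$ is contained in the support of $s$. A graph acts on $p$, after $D$ is renamed away from it.

For $P:\mathbb A\to E$, choose a fresh $a$ and write $P(a)=\nu D.(s,p)$ with $a\notin D$. If $a$ is in the support of $s$, define $\nu P:=\nu(D\cup\{a\}).(s,p)$. Otherwise, define $\nu P:=\nu D.(s,p')$, where $p'$ is obtained by binding $a$ in both components of $p$. This does not depend on the choices, and the first two laws are immediate. The third holds because each of two fresh atoms is bound either outside or inside the pair, according to whether it is in the support of $s$, regardless of the order.

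For each $s$, the map $p\mapsto\nu\emptyset.(s,p)$ is a homomorphism $I\times I\to E$, because a fresh atom is not in the support of $s$. The copairing of these maps sends the two sides of (\ref{eq:sort}) to
\[ \nu\{a,b\}.\bigl(\ov a\,\ov b,\ (f(\ov a,\ov b),f(\ov a,\ov b))\bigr)\quad\text{and}\quad\nu\{a,b\}.\bigl(\ov a\,\ov b,\ (f(\ov a,\ov b),f(\ov b,\ov a))\bigr), \]
with $a\neq b$. The two components of the pair are equal in the first expression and different in the second, and renaming preserves this distinction. So (\ref{eq:sort}) fails in a model of ILDTT.\qed
\end{proof}

Lemmas~\ref{lem:lem} and~\ref{lem:sort} complete the proof of Theorem~\ref{thm:sharp}.

\begin{remark}
As for the simply typed $\lambda$-calculus, it matters that signatures have no equations. If axioms make $\Pi_{!x:!\alpha}\alpha$ a retract of $\alpha$, then $\alpha$ has at most one point in any $\Fam(\V)$, by Cantor's theorem. Yet these axioms have non-trivial models in presheaves over a Cartesian closed category with a reflexive object.
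\end{remark}

\section{Conclusions and Future Work}
For the multiplicative type formers and the exponential, the judgemental equality of linear dependent type theory is exactly equality in linear algebra over $\mathbb Q$. The class of all categorical models in the completeness theorem of \cite{vakar} can thus be replaced by a single one, and the uniqueness rules and commuting conversions can all be kept without losing decidability. Among the fragments that contain these type formers, this is the only one for which set-indexed families are complete.

Some questions remain. We have not classified the fragments that contain an additive or identity type but omit part of $\M$. Nor have we determined which proper subsets of $\M$ admit completeness in positive characteristic, as $\{I,\otimes,\multimap\}$ does by \cite{soloviev}. Finally, the two models of Section~\ref{sec:lim} suggest that a concrete complete model of all of ILDTT should be sought among families indexed over a topos in which excluded middle and choice both fail.

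\end{document}
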